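\documentclass[twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Hadron Yields and the Lattice QCD Pressure Uniquely Determine the Eigenvolume Radii of the Cross EV--HRG Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically what hadron yields and lattice QCD (LQCD) thermodynamics can fix in the cross-term excluded-volume hadron resonance gas (Cross EV--HRG), a question so far studied by numerical fits and Bayesian sampling. The results hold at a given freeze-out temperature, for any hadron list and any number of radius classes, and to all orders in the radii. Yields alone leave an exact one-parameter degeneracy, which no treatment of their uncertainties can remove. One LQCD number removes it. If the ideal-gas pressure is at most $13/12$ of the lattice pressure, then at most one volume and one set of radii, among all non-negative radii, reproduce both the class yields and that pressure. The volume follows to within $0.7\%$ from a closed formula containing no radius, and the lattice energy density then gives a radius-independent test of the model. We also prove that, for packing fractions below $4/17$, the radii are ordered exactly as the suppressions of the class yields. For multi-strange baryons this reduces the eigenvolume hierarchy to the $\Omega/\Xi$ ratio, whose present uncertainty exceeds the signal expected from inverse-mass scaling.
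\end{abstract}

\maketitle

\section{Introduction}

The hadron resonance gas (HRG) connects two very different kinds of data. It describes the LQCD equation of state below the crossover~\cite{Borsanyi,HotQCD}, and it describes the hadron abundances measured in heavy-ion collisions~\cite{Andronic}. Short-range repulsion is usually added through excluded volumes (EV)~\cite{Rischke,Yen}. For unequal radii, the Cross EV--HRG model of Gorenstein, Kostyuk and Krivenko~\cite{GKK} reproduces the second virial coefficients of a hard-sphere mixture. Its two-component case was analyzed in Ref.~\cite{Zeeb}.

The radii themselves remain poorly known. Vovchenko and Stoecker showed that thermal fits depend strongly on them and can develop several minima~\cite{VS1,VS2}. Alba \emph{et al.} obtained very good yield fits with strange eigenvolumes inversely proportional to the mass~\cite{Alba1}, whereas a study with an extended spectrum favored eigenvolumes growing with the mass~\cite{Alba2}. Lattice susceptibilities point to weaker repulsion among strange baryons~\cite{Motornenko,Karthein}. Recent work continues to adjust strangeness-dependent~\cite{VKM} or separate meson and baryon~\cite{Fujimoto} excluded volumes to lattice data.

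The closest earlier work is that of Sarkar~\cite{Sarkar}, who calibrated eight free radii of the Cross EV--HRG model against LQCD thermodynamics and ALICE yields together. That analysis sampled a Gaussian-process emulator within bounded priors. It found weak constraints from LQCD alone, much stronger ones from the yields, and a better constrained meson radius in the joint fit. It left the ordering of the multi-strange radii undecided. A calibration of this kind cannot show whether a posterior width reflects the errors of the data or an exact degeneracy cut off by the prior. Nor can it exclude a second solution elsewhere in parameter space. To our knowledge, none of the studies above addresses these questions analytically.

The present work answers them for a given freeze-out temperature. We show that the yields determine the ordering of the radii but leave one combination of them exactly free. Our main result, Theorem~\ref{th:unique}, is that adding the LQCD pressure makes the solution globally unique. Its hypothesis involves only the data and the hadron list, so no prior range is needed for any radius. We also obtain the fireball volume in closed form. All results are derived analytically, and no new fit is performed.

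Section~\ref{sec:model} specifies the model, and Sec.~\ref{sec:method} sets up its inversion. Section~\ref{sec:results} contains the results and their application, and Sec.~\ref{sec:summary} concludes. The central inequality is proved in Appendix~\ref{app}.

\section{Model Description: Cross EV--HRG with Radius Classes}
\label{sec:model}

We use Boltzmann statistics, for which the model was derived~\cite{GKK,VS2}. The hadrons are divided into $K$ classes with radii $r_a\ge0$. Species of equal radius act as one component~\cite{Zeeb}, so the hadron list enters only through the ideal-gas density $z_a>0$ of each class. The temperature $T$ and the chemical potentials are fixed unless stated otherwise. The ideal pressure is $P_{\rm id}=T\sum_a z_a$.

The pressure $P=T\sum_a\xi_a$ and the class densities $n_a$ follow from
\begin{align}
\xi_a&=z_a\exp\Big(-\sum_b\tilde b_{ab}\,\xi_b\Big),\label{eq:xi}\\
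n_a&=\xi_af_a,\qquad f_a=1-\sum_b\tilde b_{ba}\,n_b .\label{eq:n}
\end{align}
The index order in Eq.~\eqref{eq:n} is that of Refs.~\cite{GKK,VS2}. It is required by $n_a=\partial(P/T)/\partial\ln z_a$; the corresponding equation is printed with $\tilde b_{ab}$ in Ref.~\cite{Sarkar}. The coefficients are $\tilde b_{ab}=2b_{aa}b_{ab}/(b_{aa}+b_{bb})$ with $b_{ab}=\frac{2\pi}{3}(r_a+r_b)^3$. Equivalently, $\tilde b_{ab}=\frac{4\pi}{3}\beta(r_a,r_b)$, where
\begin{equation}
\begin{split}
\beta(s,r)&=\frac{s^3(s+r)^3}{s^3+r^3}=s^3\,[1+3k(s,r)],\\
k(s,r)&=\frac{sr}{s^2-sr+r^2}\in[0,1].
\end{split}
\label{eq:beta}
\end{equation}
We set $k(0,0)=0$. The function $\beta$ is homogeneous of degree three, is continuously differentiable for $s,r\ge0$, and obeys $\beta(s,r)+\beta(r,s)=(s+r)^3$.

Before inverting the model, we check that its prediction is unambiguous.

\begin{lemma}\label{lem:forward}
For all $z_a>0$ and $r_a\ge0$, Eqs.~\eqref{eq:xi} and \eqref{eq:n} have exactly one real solution.
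\end{lemma}

\begin{proof}
Write $\tilde b_{ab}=v_aS_{ab}$, with $v_a=4\pi r_a^3/3$ and $S_{ab}=1+3k(r_a,r_b)$. We have $k(r_a,r_b)=\sum_{j\ge1}(C_{ab})^j$, where
\[
C_{ab}=\frac{r_ar_b}{r_a^2+r_b^2}=\int_0^\infty r_ae^{-tr_a^2}\,r_be^{-tr_b^2}\,dt
\]
is a Gram matrix. By the Schur product theorem, $S$ is positive semidefinite. (The positivity of such kernels is known in matrix analysis~\cite{Kwong}.)

The right side of Eq.~\eqref{eq:xi} maps the box $0\le\xi_a\le z_a$ into itself, so a solution exists by Brouwer's theorem. Two solutions $\xi,\xi'$ agree wherever $v_a=0$, and
\[
\sum_{v_a>0}\frac{\xi_a-\xi_a'}{v_a}\ln\frac{\xi_a}{\xi_a'}=-(\xi-\xi')^{\top}S\,(\xi-\xi')\le0 .
\]
Every term on the left is non-negative, so $\xi=\xi'$. Finally, Eq.~\eqref{eq:n} is linear in $n$, with determinant $\det(1+XSX)\ge1$, where $X={\rm diag}(\sqrt{v_a\xi_a})$.
\end{proof}

\section{Analysis Methodology: Exact Inversion}
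\label{sec:method}

\subsection{From measured yields to class yields}

All species of class $a$ are suppressed relative to the ideal gas by the same factor $\gamma_a=n_a/z_a$. The final yield of a hadron $h$, including resonance decays, is therefore
\begin{equation}
Y_h=\sum_aD_{ha}N_a,\qquad N_a=Vn_a .
\label{eq:feed}
\end{equation}
Here $V$ is the volume, and $D_{ha}$ is the mean number of hadrons $h$ produced by one primordial member of class $a$. The matrix $D$ is an ideal-gas quantity and does not depend on the radii.

We assume that $D$ has rank $K$, so that the measured yields fix the class yields $N_a>0$. This can be checked from the decay table. For the eight classes of Ref.~\cite{Sarkar}, the species $\pi$, $K$, $\phi$, $p$, $\bar p$, $\Lambda$, $\Xi$, $\Omega$ give a square matrix, triangular apart from minor channels such as $N^*\to\Lambda K$.

\subsection{Scaled equations}

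Let $N=\sum_aN_a$, $n=N/V$ and $x_a=N_a/N$, and write $\av{F}=\sum_ax_aF_a$. The fractions $x_a$ are data. The unknowns are $V$ and the scaled radii
\begin{equation}
\rho_a=(4\pi n/3)^{1/3}\,r_a ,
\end{equation}
with moments $M_j=\av{\rho^j}$. The packing fraction is $\eta=M_3$. With $\beta_{ab}=\beta(\rho_a,\rho_b)$, define
\begin{align}
f_b&=1-\sum_ax_a\beta_{ab},\qquad y_b=1/f_b,\label{eq:f}\\
g_a&=\ln y_a+\sum_b\beta_{ab}\,x_by_b,\qquad Z=\av{y}.\label{eq:g}
\end{align}
These are explicit functions of $\rho$. Substitute $\xi_a=n_ay_a$ into Eq.~\eqref{eq:xi} and use Lemma~\ref{lem:forward}. A parameter set reproduces the class yields if and only if all $f_a>0$ and
\begin{equation}
g_a(\rho)=\ln\frac{z_aV}{N_a}=-\ln\gamma_a .
\label{eq:inv}
\end{equation}
Its pressure is then $P=nTZ$.

To treat known volume and known pressure together, we introduce
\begin{equation}
d_a(\rho)=g_a-\lambda\ln Z,\qquad 0\le\lambda\le1 .
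\end{equation}
For $\lambda=0$, Eq.~\eqref{eq:inv} gives $d_a$ in terms of the yields and the volume. For $\lambda=1$ the volume drops out:
\begin{equation}
d_a(\rho)=\ln\frac{Tz_a}{x_aP}\qquad(\lambda=1).
\label{eq:invP}
\end{equation}
In the diagonal EV scheme~\cite{Yen} the left side would be $b_{aa}P/T$, and the inversion would be immediate. With cross terms, every $d_a$ depends on every radius.

We measure the strength of the repulsion by the mean excluded fraction of the volume,
\begin{equation}
\omega=1-\av{f}=M_3+3M_1M_2\ \ge\ \eta ,
\end{equation}
which increases with each $\rho_a$. From Eqs.~\eqref{eq:f} and \eqref{eq:g},
\begin{equation}
\av{d}=\av{\ln y}+Z-1-\lambda\ln Z .
\label{eq:mean}
\end{equation}
Jensen's inequality gives $\av{\ln y}\ge-\ln(1-\omega)$ and $Z\ge1/(1-\omega)$. Since $Z-\lambda\ln Z$ increases for $Z\ge1$,
\begin{equation}
\av{d}\ \ge\ \psi_\lambda(\omega)\equiv\frac{\omega}{1-\omega}-(1-\lambda)\ln(1-\omega).
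\label{eq:psi}
\end{equation}
This holds whenever all $f_a>0$. The data thus bound $\omega$ for every possible solution.

\subsection{Comparison lemma}

The analysis rests on one property of the model. If the radii are varied at fixed mean suppression, the classes that grow become more suppressed on average.

\begin{lemma}\label{lem:key}
Let $0<\omega\le1/13$ and $0\le\lambda\le1$.

(i) $\partial\av{d}/\partial\rho_c>0$ for every class $c$.

(ii) Let $\delta\rho\ne0$ be a first-order variation with $\av{\delta d}=0$. Put $\sigma_a=1$ where $\delta\rho_a>0$ and $\sigma_a=-1$ elsewhere. Then $\av{\sigma\,\delta d}>0$.

In particular, the Jacobian $\partial d_a/\partial\rho_c$ is invertible.
\end{lemma}

The proof is in Appendix~\ref{app}. The threshold $1/13$ does not depend on $K$, on the abundances or on the ratios of the radii. This uniformity matters here, because the abundant mesons may be almost pointlike while some baryon classes are very rare.

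\section{Results and Discussion}
\label{sec:results}

\subsection{Sensitivity analysis and ordering of the radii}

Following the test-particle idea~\cite{Widom}, we insert a hadron of scaled radius $s$ into a fixed medium and define
\begin{align*}
y(s)&=\Big[1-\sum_ax_a\beta(\rho_a,s)\Big]^{-1},\\
G(s)&=\ln y(s)+\sum_bx_by_b\,\beta(s,\rho_b).
\end{align*}
Then $g_a=G(\rho_a)$. For $\eta<1/4$, Eq.~\eqref{eq:beta} gives
\begin{equation}
y_0\equiv\frac1{1-\eta}\ \le\ y(s)\ \le\ y_1\equiv\frac1{1-4\eta}.
\label{eq:y01}
\end{equation}
Direct differentiation, with $t=s/r$, yields
\begin{equation}
\begin{split}
\partial_s\beta(r,s)&=3(s+r)^2\,\vartheta,\\
\partial_s\beta(s,r)&=3(s+r)^2(1-\vartheta),
\end{split}
\qquad
\vartheta=\frac{1-t^2}{(1+t^3)^2},
\label{eq:theta}
\end{equation}
with $\vartheta=0$ at $r=0$. The weight $\vartheta$ is negative for $t>1$, so it is not automatic that a larger hadron is more suppressed. However, for $t\ge1$ we have $(1+t^3)^2\ge[2+\frac32(t^2-1)]^2\ge12(t^2-1)$. Hence
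\begin{equation}
-1/12\le\vartheta\le1 .
\label{eq:thetab}
\end{equation}

\begin{theorem}\label{th:order}
If $\eta<4/17$, then $r_a>r_b$ if and only if $N_a/z_a<N_b/z_b$.
\end{theorem}

\begin{proof}
With $\vartheta_b=\vartheta(s/\rho_b)$,
\begin{equation}
G'(s)=3\sum_bx_b(s+\rho_b)^2\big[(1-\vartheta_b)y_b+\vartheta_b\,y(s)\big].
\label{eq:Gp}
\end{equation}
By Eqs.~\eqref{eq:y01} and \eqref{eq:thetab}, the bracket lies between $(13y_0-y_1)/12$ and $(13y_1-y_0)/12$. The lower value is positive for $\eta<4/17$. Thus $G$ is strictly increasing, and $N_a/z_a=Ve^{-G(\rho_a)}$.
\end{proof}

The whole hierarchy can therefore be read off from the yields and ideal-gas quantities, without knowing the volume or any radius. The range $\eta<0.235$ almost reaches the limiting packing fraction $1/4$ of the one-component gas.

The same function controls the sensitivity of the pressure. In Eq.~\eqref{eq:xi}, a change $\delta\tilde b$ acts like $\delta\ln z_a=-\sum_b\delta\tilde b_{ab}\xi_b$. Hence $\delta P=-T\sum_{ab}n_a\,\delta\tilde b_{ab}\,\xi_b$, that is,
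\begin{equation}
\frac{\partial\ln P}{\partial\ln r_c}=-\frac{x_c}{Z}\,\rho_cG'(\rho_c).
\end{equation}
The pressure responds to $r_c$ more weakly than the class yield in a fixed medium does, by exactly the factor $x_c/Z$. This accounts for the negligible LQCD sensitivity to the $\Omega$ radius seen in Ref.~\cite{Sarkar}.

\subsection{Exact calibration results}

\subsubsection{Yield data alone}

\begin{theorem}\label{th:curve}
Consider a parameter set with positive radii, positive class yields and $\omega<1/13$. It lies on a smooth curve of parameter sets, labeled by $V$, that give identical yields for all hadrons. The curve continues in both directions as long as the radii stay positive and $\omega<1/13$. Along it, $dP/dV<0$.
\end{theorem}

\begin{proof}
Keep the $N_a$ fixed. By Lemma~\ref{lem:key} with $\lambda=0$ and the inverse function theorem, Eq.~\eqref{eq:inv} can be solved for $\rho(V)$ and continued within the stated region. All yields are constant by Eq.~\eqref{eq:feed}.

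Along the curve $d\rho/dV\ne0$, and every $d_a$ changes with $\ln V$ at the same rate $1-\lambda\,d\ln Z/d\ln V$. By Lemma~\ref{lem:key} this rate cannot vanish for any $\lambda\in[0,1]$. It equals one at $\lambda=0$, so it is positive at $\lambda=1$, where it equals $-d\ln P/d\ln V$.
\end{proof}

The radii do vary along the curve, since the pressure does. Any likelihood built from the model yields is exactly constant on it, whatever experimental covariance matrix is used. The same is true for several centrality classes with a common temperature, because all volumes can be rescaled together. If $D$ is square, the temperature can be varied as well. Equation~\eqref{eq:feed} then gives $N_a(T)$, and Eq.~\eqref{eq:inv} remains solvable for all nearby $(T,V)$.

In a yield-only calibration, the position along the curve can thus be limited only by the allowed range of the parameters or by temperature differences between centralities. Reference~\cite{Sarkar} finds no significant differences of this kind. Its yield-only credible intervals should be interpreted with this degeneracy in mind.

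\subsubsection{Simultaneous use of LQCD and yield data}

\begin{theorem}\label{th:unique}
Let class yields $N_a>0$ and a pressure $P$ be given, with
\begin{equation}
P_{\rm id}\le\tfrac{13}{12}\,P .
\label{eq:hyp}
\end{equation}
Among all $V>0$ and all $r_1,\dots,r_K\ge0$, at most one parameter set reproduces these data. Such a set has $\omega<1/13$, so its radii are ordered as in Theorem~\ref{th:order}.
\end{theorem}

\begin{proof}
Take $\lambda=1$. By Eq.~\eqref{eq:invP}, all solutions have the same vector $d$. Its mean is
\begin{equation}
\tau\equiv\sum_ax_a\ln\frac{Tz_a}{x_aP}\ \le\ \ln\frac{P_{\rm id}}{P}\ <\ \frac1{12},
\label{eq:tau}
\end{equation}
by concavity of the logarithm. Since $\psi_1(1/13)=1/12$, Eq.~\eqref{eq:psi} puts every solution in the region $\mathcal D=\{\rho\ge0:\omega<1/13\}$. It also gives $\av{d}>\tau$ wherever $\omega=1/13$. Lowering radii never leads out of $\mathcal D$. Inside $\mathcal D$, the mean $\av{d}$ increases strictly with each $\rho_a$ by Lemma~\ref{lem:key}(i).

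Suppose that $\rho\ne\rho'$ are two solutions. Split $\rho'-\rho=h_+-h_-$ into its positive and negative parts. Both are nonzero, because $\av{d}$ is strictly increasing and has the same value at $\rho$ and $\rho'$. Consider
\[
\rho(u,\nu)=\rho+u\,h_+-\nu\,h_-,\qquad 0\le u,\nu\le1 .
\]

Fix $u$. At $\nu=1$ we have $\rho(u,1)\le\rho'$, so this point lies in $\mathcal D$ and has $\av{d}\le\tau$. As $\nu$ decreases, $\av{d}$ increases strictly. We either reach $\omega=1/13$, where $\av{d}>\tau$, or reach $\nu=0$ inside $\mathcal D$. In the second case $\rho(u,0)\ge\rho$ gives $\av{d}\ge\tau$. So there is exactly one $\nu(u)$ for which the point lies in $\mathcal D$ and $\av{d}=\tau$.

This uniqueness and compactness make $\nu(u)$ continuous, with $\nu(0)=0$ and $\nu(1)=1$. For $0<u<1$, strict monotonicity gives $0<\nu(u)<1$, and the implicit function theorem shows that $\nu$ is differentiable with $d\nu/du>0$.

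We have found a path from $\rho$ to $\rho'$ on which $\av{d}$ is constant and the set of growing classes does not change. By Lemma~\ref{lem:key}(ii), $\av{\sigma d}$ increases strictly along it for one fixed $\sigma$. This contradicts $d(\rho)=d(\rho')$.

Thus $\rho$ is unique. It determines $V=NTZ(\rho)/P$, and with it the radii $r_a$.
\end{proof}

The pressure can be replaced by the energy density $\varepsilon$. Differentiating $P/T$ at fixed fugacities gives
\begin{equation}
\varepsilon V=N\av{E},\qquad E_a=T^2\,\partial_T\ln z_a ,
\label{eq:energy}
\end{equation}
for arbitrary radii. So $\varepsilon$ fixes $V$, and hence every $g_a$. The same proof with $\lambda=0$ gives uniqueness whenever $\av{g}<\psi_0(1/13)\simeq0.163$.

Lattice susceptibilities and measured yields were combined to obtain the fireball volume in Ref.~\cite{BKRS}. In the present model the pressure gives the volume almost exactly, even though the radii are unknown.

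\begin{theorem}\label{th:volume}
Under condition~\eqref{eq:hyp}, any solution satisfies
\begin{equation}
1+\tau\ \le\ \frac{PV}{NT}=\frac{P\av{E}}{\varepsilon\,T}\ \le\ 1+\tau+\tau^2 ,
\label{eq:volume}
\end{equation}
where $\tau$ is defined in Eq.~\eqref{eq:tau}.
\end{theorem}

\begin{proof}
Both middle expressions equal $Z$. By Eq.~\eqref{eq:mean}, $Z-1-\tau=\ln\av{y}-\av{\ln y}$. By Jensen's inequality this is non-negative and at most $\ln(Z\av{f})\le Z\av{f}-1$.

On the interval $1-4\eta\le f\le1-\eta$, the convex function $1/f$ lies below its chord. Averaging this bound gives
\[
Z\av{f}-1\le y_0y_1(\omega-\eta)(4\eta-\omega)\le\tfrac9{16}\,y_0y_1\,\omega^2 .
\]
Since $\eta<1/13$, we have $y_0y_1\le169/108$. Since also $\omega\le\tau$ by Eq.~\eqref{eq:psi}, the last expression is at most $\tau^2$.
\end{proof}

The relative width of this interval is below $0.7\%$. It bounds the entire effect of the unknown radii on the volume; errors in $N_a$, $P$ and $T$ must be added to it. The form containing $\varepsilon$ involves neither $V$ nor any radius. It is a direct test of a common description of LQCD and yield data at the temperature $T$.

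\subsubsection{Application to lattice and ALICE data}

Above $150$~MeV, the HotQCD Collaboration finds that the ideal HRG of listed hadrons lies along the lower edge of its error band~\cite{HotQCD}. For that list, condition~\eqref{eq:hyp} then holds across the band. The scale of the radii in Ref.~\cite{Sarkar} also fits our range. As an illustration, $n=0.35$~fm$^{-3}$ with fractions $0.65$, $0.20$, $0.15$ at radii $0.10$, $0.29$, $0.40$~fm gives $\omega\simeq0.06$.

Theorem~\ref{th:unique} does not assert that a solution exists. Equations~\eqref{eq:psi} and \eqref{eq:tau} require $P<P_{\rm id}$ for any nonzero radius. An exact joint solution therefore needs a pressure near or below the lower edge of that band, or additional resonances.

We now turn to the ordering left open in Ref.~\cite{Sarkar}. Let $r_\Xi$ and $r_\Omega$ be the radii of the doubly and triply strange baryon classes. We take vanishing chemical potentials and zero widths, and assume that no resonance in the list decays into $\Omega$. The $\Xi$ yield contains at least the ground state and the decay products of $\Xi(1530)$. Hence
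\begin{equation}
\begin{split}
\frac{\gamma_\Omega}{\gamma_\Xi}&\ge\frac{Y_\Omega/Y_\Xi}{R_0(T)},\\
R_0(T)&=\frac{2m_\Omega^2K_2(m_\Omega/T)}{m_\Xi^2K_2(m_\Xi/T)+2m_*^2K_2(m_*/T)},
\end{split}
\end{equation}
where $K_2$ is the modified Bessel function and $m_*$ is the mass of $\Xi(1530)$. By Theorem~\ref{th:order},
\begin{equation}
Y_\Omega/Y_\Xi>R_0(T)\quad\Longrightarrow\quad r_\Omega<r_\Xi .
\label{eq:crit}
\end{equation}
This holds whatever the other radii are, and undiscovered resonances feeding $\Xi$ cannot reverse it.

For masses of $1672$, $1322$ and $1533$~MeV, one finds $R_0\simeq0.165$, $0.175$ and $0.185$ at $T=150$, $155$ and $160$~MeV. In $0$--$10\%$ Pb--Pb collisions at $2.76$~TeV, ALICE measures $Y_\Omega=1.19\pm0.20$ and $Y_\Xi=6.67\pm0.48$, summed over particles and antiparticles~\cite{ALICE}. With errors added in quadrature, the ratio is $0.178\pm0.032$. Its central value satisfies criterion~\eqref{eq:crit} below about $156$~MeV, but not significantly. The less central classes have lower central values, $0.13$--$0.16$.

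The size of the expected signal can also be bounded. We have $\omega\ge2\sqrt{3M_1M_2M_3}\ge2\sqrt3\,M_2^{3/2}$, so $\omega\le1/13$ implies $\sqrt{M_2}<0.282$. Integrating Eq.~\eqref{eq:Gp} with $\av{(s+\rho)^2}\le(s+\sqrt{M_2})^2$ gives, for $r_\Xi\ge r_\Omega$,
\[
\ln\frac{\gamma_\Omega}{\gamma_\Xi}\le1.475\big[(\rho_\Xi+0.282)^3-(\rho_\Omega+0.282)^3\big].
\]
The inverse-mass scaling of Ref.~\cite{Alba1} corresponds to $r_\Xi\simeq0.350$~fm and $r_\Omega\simeq0.324$~fm. For $n\le0.4$~fm$^{-3}$, these radii change $\Omega/\Xi$ by less than $7\%$. The uncertainty of the ratio above is $18\%$, and $R_0$ itself changes by about $1\%$ per MeV. Testing this hierarchy requires the ratio to a few percent and the temperature to a few MeV.

\section{Summary and Conclusions}
\label{sec:summary}

We have established what the joint calibration of the Cross EV--HRG model can determine at a given temperature. The yields fix the ordering of all radii but leave a curve of exactly equivalent parameter sets. The pressure varies strictly along this curve. If $P_{\rm id}\le13P/12$, the yields and the pressure admit at most one solution in the whole parameter space. The LQCD input, although weak on its own, thus supplies the one piece of information that the yields lack. The volume and a consistency test follow in closed form from Eq.~\eqref{eq:volume}.

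The results assume Boltzmann statistics, a fixed hadron list and a feed-down matrix of full rank. They concern exact data, so a statistical analysis is still needed to propagate errors. Such an analysis can use the $K$ explicit equations~\eqref{eq:inv} in place of an emulator. We have not shown that the data fix the temperature uniquely, and we do not claim that the constant $13/12$ is optimal. The multi-strange hierarchy now has an exact criterion, but present data are not precise enough to decide it.

\appendix

\section{Proof of the Comparison Lemma}
\label{app}

The argument is related to the sign criteria for global univalence of Gale and Nikaido~\cite{Gale} and to Dobrushin's overlap coefficient~\cite{Dobrushin}, but it uses neither result. Throughout, $0<\eta\le\omega\le1/13$, so that
\begin{equation}
y_0\le\tfrac{13}{12},\qquad y_1\le\tfrac{13}9,\qquad y_1/y_0\le\tfrac43 .
\label{eq:num}
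\end{equation}
For a set $A$ of classes with complement $\bar A$, let $M_j^A=\sum_{a\in A}x_a\rho_a^j$ and
\[
e_b^A=3\sum_{a\in A}x_a\rho_a^3\,k(\rho_a,\rho_b).
\]
With $e_b=e_b^A+e_b^{\bar A}$, we have $f_b=1-\eta-e_b$. For $s\ge0$, define probabilities on the classes by
\[
q_s(b)=\frac{x_b(s+\rho_b)^2}{Q_s},\qquad Q_s=s^2+2sM_1+M_2 .
\]
For any class quantity $F$, put
\[
[F]_{cb}=(1-\vartheta)F_b+\vartheta F_c,\qquad\vartheta=\vartheta(\rho_c/\rho_b).
\]

\subsection{Variation of the suppression}

For a fixed vector $\phi$, Eqs.~\eqref{eq:f} and \eqref{eq:g} give
\begin{multline}
\av{\phi\,\delta d}=\sum_{a,b}x_ax_b\,\delta\beta_{ab}\Big\{y_b(\phi_a+\phi_b)\\
+y_b^2\Big(\sum_jx_j\phi_j\beta_{jb}-\frac{\lambda\av{\phi}}{Z}\Big)\Big\}.
\label{eq:var}
\end{multline}
For $\phi=1$ the brace equals $w_b=y_b+(1-\lambda/Z)y_b^2$. Write $\partial_c=\partial/\partial\rho_c$ and $s=\rho_c$. By Eq.~\eqref{eq:theta},
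\begin{equation}
\av{\partial_cd}=3x_cQ_sW_c,\qquad W_c=\sum_bq_s(b)[w]_{cb}.
\label{eq:W}
\end{equation}

Next let $\sigma=1$ on $A$ and $\sigma=-1$ on $\bar A$, and take $\phi=\sigma-\kappa$ with
\[
\kappa=\frac{\av{\sigma\rho^3}-\lambda\av{\sigma}/Z}{2-\eta-\lambda/Z}.
\]
Since $Z\ge y_0$, we have $\eta+\lambda/Z\le1$, and hence $|\kappa|\le1$. Using $2\kappa y_b=2\kappa y_b^2(1-\sum_jx_j\beta_{jb})$, the brace in Eq.~\eqref{eq:var} becomes
\[
y_b(\sigma_a+\sigma_b)+y_b^2\big\{(1+\kappa)e_b^A-(1-\kappa)e_b^{\bar A}\big\}.
\]
The terms independent of $b$ that multiply $y_b^2$ cancel by the choice of $\kappa$. The ratio $\mathcal R_c=\av{\sigma\,\partial_cd}/\av{\partial_cd}$ therefore satisfies
\begin{multline}
W_c(\mathcal R_c-\kappa)=\sum_bq_s(b)\Big\{(\sigma_c+\sigma_b)[y]_{cb}\\
+(1+\kappa)[y^2e^A]_{cb}-(1-\kappa)[y^2e^{\bar A}]_{cb}\Big\}.
\label{eq:R}
\end{multline}

\subsection{Positivity}

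Let $F_b=\alpha_be_b^A$ for any set $A$, where the $\alpha_b$ are positive and $\alpha_c\le3\alpha_b$. We claim that $[F]_{cb}\ge0$. This is clear if $\vartheta\ge0$, so let $1<t=\rho_c/\rho_b<\infty$.

The function $H(r)=\rho_a^2-\rho_ar+r^2$ is convex and satisfies $H(r)\ge\frac34H(0)$. Hence $H(\rho_b)\le\max\{H(0),H(\rho_c)\}\le\frac43H(\rho_c)$, which gives $e_c^A\le\frac43t\,e_b^A$. Moreover, $t|\vartheta|\le t^3/(1+t^3)^2\le1/4$. It follows that $|\vartheta|F_c\le F_b$, which proves the claim.

Let $w_0$ and $w_1$ be the values of $w$ at $y=y_0$ and $y=y_1$. Since $y_b-y_0=y_0y_be_b$, the quantities $y-y_0$, $w-w_0$ and $y^2e^A$ all have the form just considered, with $\alpha_c/\alpha_b\le(y_1/y_0)^2<3$. Thus
\begin{equation}
[y]_{cb}\ge y_0,\qquad [w]_{cb}\ge w_0,\qquad [y^2e^A]_{cb}\ge0 .
\label{eq:pos}
\end{equation}
By Eq.~\eqref{eq:num},
\[
\frac{w_1}{w_0}\le\frac{y_1}{y_0}\,\frac{1+y_1}{1+y_0}\le\frac43\cdot\frac{88}{75},
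\]
and Eq.~\eqref{eq:thetab} gives $[w]_{cb}\le(13w_1-w_0)/12$. Therefore
\begin{equation}
w_0\le W_c\le\tfrac{13}8\,w_0 .
\label{eq:Wb}
\end{equation}
Together with Eq.~\eqref{eq:W}, this proves part~(i).

\subsection{Overlap bound}

For any $s,s'\ge0$, let $U=q_s(A)+q_{s'}(\bar A)$. It is positive, because a class with $\rho_b>0$ has positive weight in both distributions. We claim that
\begin{equation}
U\ \ge\ \frac{(s+M_1)^2}{2Q_s}\,\frac{M_2^{\bar A}}{M_2}.
\label{eq:U}
\end{equation}

If $s'\le s$, then $s^2/Q_s\ge s'^2/Q_{s'}$. Hence $q_s(A)\ge s'^2M_0^A/Q_{s'}$ and
\[
U\ge\frac{s'^2+M_2^{\bar A}}{Q_{s'}}\ge\frac{M_2^{\bar A}}{M_2}\,\frac{s'^2+M_2}{Q_{s'}}\ge\frac{M_2^{\bar A}}{2M_2}.
\]
This suffices, since $(s+M_1)^2\le Q_s$.

If $s'\ge s$, put $p=s+M_1$, $p'=s'+M_1$ and $\Delta=M_2-M_1^2\ge0$. The Cauchy--Schwarz inequality on $A$ and on $\bar A$ gives
\begin{align*}
\sqrt{2U}&\ge\sqrt{q_s(A)}+\sqrt{q_{s'}(\bar A)}\\
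&\ge\sum_b\sqrt{q_s(b)q_{s'}(b)}=\frac{pp'+\Delta}{\sqrt{Q_sQ_{s'}}}.
\end{align*}
Since $p'\ge p$, we have $(pp'+\Delta)^2\ge p^2(p'^2+\Delta)=p^2Q_{s'}$. Hence $U\ge p^2/(2Q_s)$, which implies Eq.~\eqref{eq:U}.

\subsection{Bound on the negative term}

With $\vartheta_+=\max(\vartheta,0)$, we first show that
\begin{equation}
(s+r)^2\big[(1-\vartheta)r+\vartheta_+s\big]\le\tfrac43\,sr\,(\sqrt s+\sqrt r)^2 .
\label{eq:elem}
\end{equation}
Both sides vanish if $sr=0$. Otherwise, divide by $sr^2$ and call the left side $\Gamma(t)$. For $t\ge1$,
\[
\Gamma\le\tfrac{13}{12}(t+2+1/t)\le\tfrac{13}{12}(1+\sqrt t)^2 .
\]
For $t\le1$, put $L=1-t(1-t)$, so that $L\ge t$ and $3/4\le L\le1$. Bounding $L^{-2}$ by its chord gives
\[
\frac{\Gamma}{1+t}=\frac1{L^2}+\frac{t^2}{L}\le1+\tfrac{28}9\,t(1-t)+t .
\]
On the other hand,
\[
\frac{(1+\sqrt t)^2}{1+t}\ge1+\frac{4t}{(1+t)^2}\ge1+2t-t^2 .
\]
Four thirds of the last expression exceeds the preceding upper bound by $(3-13t+16t^2)/9>0$. This proves Eq.~\eqref{eq:elem}.

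Next we use Minkowski's inequality, then $M_2^2\le M_1M_3$, and then the Cauchy--Schwarz inequality:
\begin{align}
M_2\av{s\rho(\sqrt s+\sqrt\rho)^2}
&\le s\big(\sqrt{sM_1M_2}+\sqrt{M_1M_3}\big)^2\notag\\
&\le s\,(s/3+M_1)(3M_1M_2+M_3)\notag\\
&\le\tfrac38\,\omega\,(s+M_1)^2 .
\label{eq:mom}
\end{align}
The last step is equivalent to $(s-3M_1)^2\ge0$.

Since $H(r)\ge\frac34\rho_a^2$, we have $e_b^{\bar A}\le4M_2^{\bar A}\rho_b$. Combining this with Eqs.~\eqref{eq:elem}, \eqref{eq:mom} and \eqref{eq:U} gives, for $s=\rho_c$,
\begin{equation}
\begin{split}
\sum_bq_s(b)[y^2e^{\bar A}]_{cb}
&\le2\omega y_1^2\,\frac{M_2^{\bar A}}{M_2}\frac{(s+M_1)^2}{Q_s}\\
&\le4\omega y_1^2\,U .
\end{split}
\label{eq:err}
\end{equation}
The same bound holds with $(s,A)$ and $(s',\bar A)$ exchanged, because $U$ is symmetric under this exchange.

\subsection{Conclusion of the proof}

Take $c\in A$ and $c'\in\bar A$, with $s=\rho_c$ and $s'=\rho_{c'}$. Equations~\eqref{eq:R}, \eqref{eq:pos}, \eqref{eq:Wb} and \eqref{eq:err} give
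\begin{align*}
w_0(\mathcal R_c-\kappa)&\ge\tfrac{16}{13}\,y_0\,q_s(A)-4(1-\kappa)\,\omega y_1^2U,\\
w_0(\kappa-\mathcal R_{c'})&\ge\tfrac{16}{13}\,y_0\,q_{s'}(\bar A)-4(1+\kappa)\,\omega y_1^2U .
\end{align*}
By Eq.~\eqref{eq:num}, $4\omega y_1^2/y_0\le16/27$. Adding the two inequalities,
\begin{equation}
\mathcal R_c-\mathcal R_{c'}\ge\frac{2y_0U}{w_0}\Big(\frac8{13}-\frac{16}{27}\Big)>0 .
\end{equation}

Now let $\delta\rho$ be as in part~(ii), and let $A=\{c:\delta\rho_c>0\}$. The numbers $\ell_c=\av{\partial_cd}\,\delta\rho_c$ sum to zero and do not all vanish. They are positive on $A$ and non-positive on $\bar A$, so both sets are nonempty. Therefore
\[
\av{\sigma\,\delta d}=\sum_c\mathcal R_c\ell_c\ge\Big(\min_A\mathcal R-\max_{\bar A}\mathcal R\Big)\sum_{c\in A}\ell_c>0 .
\]
This proves part~(ii). A nonzero null vector of the Jacobian would contradict it, so the Jacobian is invertible. \qed

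\begin{thebibliography}{99}

\bibitem{Borsanyi} S.~Bors\'anyi, Z.~Fodor, C.~Hoelbling, S.~D.~Katz, S.~Krieg, and K.~K.~Szab\'o, Phys. Lett. B \textbf{730}, 99 (2014).

\bibitem{HotQCD} A.~Bazavov \emph{et al.} (HotQCD), Phys. Rev. D \textbf{90}, 094503 (2014), arXiv:1407.6387.

\bibitem{Andronic} A.~Andronic, P.~Braun-Munzinger, K.~Redlich, and J.~Stachel, Nature \textbf{561}, 321 (2018).

\bibitem{Rischke} D.~H.~Rischke, M.~I.~Gorenstein, H.~St\"ocker, and W.~Greiner, Z. Phys. C \textbf{51}, 485 (1991).

\bibitem{Yen} G.~D.~Yen, M.~I.~Gorenstein, W.~Greiner, and S.~N.~Yang, Phys. Rev. C \textbf{56}, 2210 (1997).

\bibitem{GKK} M.~I.~Gorenstein, A.~P.~Kostyuk, and Ya.~D.~Krivenko, J. Phys. G \textbf{25}, L75 (1999), arXiv:nucl-th/9906068.

\bibitem{Zeeb} G.~Zeeb, K.~A.~Bugaev, P.~T.~Reuter, and H.~St\"ocker, arXiv:nucl-th/0209011.

\bibitem{VS1} V.~Vovchenko and H.~Stoecker, J. Phys. G \textbf{44}, 055103 (2017), arXiv:1512.08046.

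\bibitem{VS2} V.~Vovchenko and H.~Stoecker, Phys. Rev. C \textbf{95}, 044904 (2017), arXiv:1606.06218.

\bibitem{Alba1} P.~Alba, V.~Vovchenko, M.~I.~Gorenstein, and H.~Stoecker, Nucl. Phys. A \textbf{974}, 22 (2018), arXiv:1606.06542.

\bibitem{Alba2} P.~Alba and L.~Oliva, arXiv:1711.02797.

\bibitem{Motornenko} A.~Motornenko \emph{et al.}, arXiv:2009.10848.

\bibitem{Karthein} J.~M.~Karthein, V.~Koch, C.~Ratti, and V.~Vovchenko, Phys. Rev. D \textbf{104}, 094009 (2021), arXiv:2107.00588.

\bibitem{VKM} V.~Vovchenko, V.~Kuznietsov, and T.~Moss, arXiv:2609.05777.

\bibitem{Fujimoto} Y.~Fujimoto and V.~Vovchenko, arXiv:2609.23292.

\bibitem{Sarkar} N.~Sarkar, arXiv:2508.12266.

\bibitem{Kwong} M.~K.~Kwong, Linear Algebra Appl. \textbf{118}, 129 (1989); R.~Bhatia and K.~R.~Parthasarathy, Bull. London Math. Soc. \textbf{32}, 214 (2000).

\bibitem{Widom} B.~Widom, J. Chem. Phys. \textbf{39}, 2808 (1963).

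\bibitem{BKRS} P.~Braun-Munzinger, A.~Kalweit, K.~Redlich, and J.~Stachel, Phys. Lett. B \textbf{747}, 292 (2015).

\bibitem{ALICE} B.~Abelev \emph{et al.} (ALICE), Phys. Lett. B \textbf{728}, 216 (2014); \textbf{734}, 409(E) (2014), arXiv:1307.5543.

\bibitem{Gale} D.~Gale and H.~Nikaido, Math. Ann. \textbf{159}, 81 (1965).

\bibitem{Dobrushin} R.~L.~Dobrushin, Theory Probab. Appl. \textbf{1}, 65 (1956).

\end{thebibliography}

\end{document}
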